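# Einstein metrics on exotic blow-ups of the plane, from seven or eight lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Răsdeaconu and Şuvaina proved that for $k=5,6,7,8$ the topological manifold $\mathbb{CP}^2\#k\overline{\mathbb{CP}^2}$ has a smooth structure with a positive Einstein metric, one with a negative Einstein metric, and infinitely many with no Einstein metric. Their negative examples rest on the surfaces that Lee–Park and Park–Park–Shin built from special elliptic fibrations. We replace those constructions, and the ampleness argument added to them, by one short construction. It starts from seven or eight lines in the plane and contracts a single chain of curves.

## 1. Introduction

Write $M_k=\mathbb{CP}^2\#k\overline{\mathbb{CP}^2}$.

**Theorem A** (Răsdeaconu–Şuvaina [RS]). *For $k=5,6,7,8$, the topological manifold $M_k$ has*

* *(a) a smooth structure with an Einstein metric of positive scalar curvature;*
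* *(b) a smooth structure with an Einstein metric of negative scalar curvature;*
* *(c) infinitely many pairwise non-diffeomorphic smooth structures with no Einstein metric.*

The 2008 preprint of [RS] states this for $k=6,7,8$, and the published version includes $k=5$. The heart of the theorem is (b), which follows from the next statement.

**Theorem B.** *For $m=1,2,3,4$ there is a simply connected smooth projective surface with $p_g=0$, $K^2=m$ and ample canonical bundle.*

### The known proof

The case $m=1$ is due to Catanese and LeBrun [CL], who deformed the Barlow surface. For $m=2,3,4$, the surfaces come from three papers [LP, PPS1, PPS2], and their ampleness from [RS]. I know of no simpler proof in the literature. The recent paper [LL] simplifies the higher-dimensional application of [RS], but it uses other 4-manifolds.

The known proof starts from a special rational elliptic surface. For $m=2$ it blows up the plane 27 times and contracts five chains. For $m=3$ it blows up 30 times and contracts four chains. Smoothability comes from a study of twisted 1-forms on the elliptic fibration. For $m=3$, nefness comes from an explicit canonical divisor with 32 rational coefficients. Ampleness then needs a set of curves spanning a cohomology group of rank 31.

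### What is new

We prove Theorem B without using any of these surfaces or anything proved about them. All four values of $m$ are treated together, with 14, 17, 18 and 21 blow-ups respectively, and one singular point.

* Smoothability holds because the lines can be drawn one at a time, each through at most two earlier intersection points.
* An effective canonical divisor comes from distributing total weight 3 among the lines. Only the signs of its coefficients are needed.
* The fundamental group is cyclic by Zariski's theorem on a general line, and two $(-1)$-curves kill it.

Parts (a) and (c) are short deductions from the same published theorems that [RS] uses. They are included in Section 7, and I claim no novelty for them.

### Credit for ideas

Contracting chains on a rational surface and then smoothing is the method of Lee and Park [LP]. Proving ampleness on the singular fibre is the idea of [RS]. The rules for logarithmic tangent sheaves in Section 4 are standard, as is the use of $(-1)$-curves to relate meridians; see [LP, PPS1]. Urzúa [U] used a special arrangement of seven lines, with eight singular points, in this setting. The numerical constraints of Reyes and Urzúa [RU] guided the choice of the configurations below, which I have not found in the literature.

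## 2. General facts

A *chain* $[b_1,\dots,b_r]$ is a union $C=C_1\cup\dots\cup C_r$ of smooth rational curves with $C_i^2=-b_i$. Consecutive curves meet transversally in one point, and other pairs are disjoint. A *T-chain* is one obtained from $[4]$ or $[3,2,\dots,2,3]$ by the moves
$$[b_1,\dots,b_r]\mapsto[2,b_1,\dots,b_r+1],\qquad [b_1,\dots,b_r]\mapsto[b_1+1,\dots,b_r,2].$$

Besides textbook surface theory, the proof of Theorem B uses three general facts.

**(F1) Smoothing criterion** ([Ar], [KSB], [LP, §2]). Let $C$ be a T-chain on a smooth projective surface $Z$. There is a contraction $f:Z\to X$ of $C$ to a cyclic quotient singularity of a normal projective surface $X$. If $H^2(Z,T_Z(-\log C))=0$, then $X$ is the central fibre of a proper flat family over a disc, with smooth projective nearby fibres $S$ and $\mathbb Q$-Cartier relative canonical divisor.

Topologically, $S$ is obtained by replacing a neighbourhood of the singular point by the Milnor fibre. The fundamental group of the link surjects onto that of the Milnor fibre [LW, §5]. Hence $\pi_1(S)$ is a quotient of $\pi_1(Z\setminus C)$.

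**(F2) The group of a chain** [Mu]. Let $V$ be a plumbing neighbourhood of a chain $C$ with all $b_i\ge2$. Then $\pi_1(V\setminus C)$ is cyclic, generated by the meridian $\mu$ of $C_1$. Written additively, the meridian of $C_i$ is $x_i\mu$, where
$$x_0=0,\qquad x_1=1,\qquad x_{i+1}=b_ix_i-x_{i-1}.$$

**(F3) Zariski's theorem** [D, Ch. 4]. If $A\subset\mathbb P^2$ is a curve and $\ell$ is a general line, then $\pi_1(\ell\setminus A)\to\pi_1(\mathbb P^2\setminus A)$ is onto.

## 3. The construction

Let $A=L_1\cup\dots\cup L_n$ be a union of lines. A *multiple point* is a point on at least three of them. We name such a point by its lines, so $(147)=L_1\cap L_4\cap L_7$. We use the following arrangements.

* **$m=1$, $n=7$.** Take four general lines $L_2,L_3,L_5,L_6$, and three general lines through a general point $(147)$.
* **$m=2$, $n=7$.** Take the same arrangement, renumbered so that its triple point is $(137)$.
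* **$m=3$, $n=8$.** Take two points $(1268)$ and $(3578)$ on a line $L_8$, and three more general lines through each. Let $L_4$ be a general line through $L_1\cap L_7$.
* **$m=4$, $n=8$.** Take four general lines $L_2,L_3,L_4,L_6$. Let $L_5$ join $L_2\cap L_4$ to $L_3\cap L_6$. Let $L_1,L_7,L_8$ join one general point of $L_5$ to $L_4\cap L_6$, $L_2\cap L_6$, $L_2\cap L_3$ respectively.

Each arrangement has the following property.

> **(R)** The lines can be ordered so that each passes through at most two intersection points of earlier lines.

For $m\le3$ any order works, since no line contains three multiple points. For $m=4$ use the order $2,3,4,6,5,1,7,8$.

To each arrangement we attach a list, with one starred line, and an integer $t$.

| $m$ | list | $t$ |
|---|---|---|
| 1 | $1,2,3,4,5^*,6,7$ | 1 |
| 2 | $(137),1,2,3^*,4,5,6,7$ | 2 |
| 3 | $(147),1,(1268),2,3,4^*,5,6,7,(3578),8$ | 1 |
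| 4 | $(146),1,2,(238),3,4^*,(245),5,(356),6,(267),7,(1578),8$ | 2 |

Each list contains all lines and all multiple points, except that $(147)$ is omitted when $m=1$.

**Step 1.** Blow up the multiple points, and call the result $Y$. The entries of the list now denote curves on $Y$: strict transforms of lines, and exceptional curves. Any two of them meet at most once. Consecutive entries meet, and the first entry meets the starred line.

**Step 2.** Do the following $t$ times. Blow up the point where the first curve of the list meets the starred line, and put the new exceptional curve at the front of the list.

**Step 3.** Blow up every point where two non-consecutive curves of the list meet.

Let $\sigma:Z\to\mathbb P^2$ be the result. The listed curves now form a chain $C=C_1\cup\dots\cup C_r$.

The other components of $\sigma^{-1}(A)$ are disjoint $(-1)$-curves, which we call *bridges*. A bridge from Step 3 meets $C$ transversally in two points. The only other bridge is the curve $E_{147}$ over $(147)$ when $m=1$, which meets lines 1, 4 and 7. Exactly one bridge meets $C_1$, and it joins $C_1$ to the starred line.

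**Lemma 1.** *The chain $C$ is a T-chain, with the following data.*

| $m$ | $[b_1,\dots,b_r]$ | $K_Z^2$ | $\sum(b_i-2)$ |
|---|---|---|---|
| 1 | $[2,3,3,3,2,4^*,3,3]$ | $-5$ | 7 |
| 2 | $[2,2,3,3,3,5^*,3,3,3,4]$ | $-8$ | 11 |
| 3 | $[2,3,3,3,3,3,5^*,3,3,3,3,3]$ | $-9$ | 13 |
| 4 | $[2,2,3,3,4,2,4,6^*,2,3,2,4,2,3,3,4]$ | $-12$ | 17 |

*Proof.* For a listed curve $\Gamma\subset Y$, let $c$ be the number of other listed curves meeting it, minus $\Gamma^2$.

The curve over an $e$-fold point has $c=e+1$. A line through multiple points of multiplicities $e_1,\dots,e_h$ has square $1-h$ and meets $h+n-1-\sum(e_i-1)$ other components. So for a line,
$$c=n-2-(\text{number of quadruple points on it}).$$
When $m=1$, subtract 1 for lines 1, 4 and 7, since $(147)$ is not listed.

Steps 2 and 3 blow up $\Gamma$ once at each crossing with a non-neighbour in the list. They blow up the starred line $t$ further times. Hence $b=c-1$ for the two ends of the original list and $b=c-2$ for its other entries, with $t$ added at the star. The $t$ new curves have $b=2$. This gives the chains in the table.

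On $Y$ the listed curves have $18,21,24,26$ crossings in the four cases. Of these, $6,7,10,13$ are between neighbours. The total numbers of blow-ups are therefore
$$1+12+1,\qquad 1+14+2,\qquad 3+14+1,\qquad 6+13+2.$$
This gives $K_Z^2$.

To undo a move, delete a terminal 2 and lower the opposite end by 1. Denote this by $\to$. Doing it twice turns $[2,3,u,3]$ into $[2,u]$ for any string $u$. Denote repetitions of this double step by $\Rightarrow$. Writing chains as strings of digits, we have
$$\begin{aligned}
&23332433\Rightarrow2324\to323,\\
&2233353334\to233353333\Rightarrow253\to52\to4,\\
&233333533333\Rightarrow25\to4,\\
&2233424623242334\to233424623242333\Rightarrow24246232423\to4246232422\\
&\qquad\to324623242\to22462324\to2462323\to462322\\
&\qquad\to36232\to2623\to622\to52\to4.
\end{aligned}$$
So all four are T-chains. ∎

Let $f:Z\to X$ be the contraction of $C$.

## 4. There are no obstructions

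**Lemma 2.** $H^2(Z,T_Z(-\log C))=0$.

*Proof.* Let $D$ be a simple normal crossing divisor on a smooth projective surface $P$. Call $(P,D)$ *good* if $H^2(T_P(-\log D))=0$. Three operations preserve goodness.

1. Deleting a component of $D$.
2. Adding a smooth rational curve $\Gamma$ with $\Gamma^2\ge-1$, provided $D+\Gamma$ has simple normal crossings.
3. Blowing up a crossing $p$ of $D$ and taking the reduced total transform.

The first two follow from the exact sequence
$$0\to T_P(-\log(D+\Gamma))\to T_P(-\log D)\to\mathcal O_\Gamma(\Gamma)\to0.$$
Indeed, $H^2(\mathcal O_\Gamma(\Gamma))$ always vanishes, and $H^1(\mathcal O_\Gamma(\Gamma))$ vanishes in the situation of 2.

For the third, Serre duality says that goodness means $H^0(\Omega_P^1(\log D)\otimes K_P)=0$. A section of the corresponding bundle on the blow-up restricts to a section of this bundle on $P\setminus\{p\}$. That section extends over $p$ by Hartogs' theorem, so it is zero.

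The pair $(\mathbb P^2,\emptyset)$ is good. Add the lines in the order given by (R). Before adding a line, blow up the intersection points of earlier lines that lie on it, unless they are already blown up. The line then passes through at most two blown-up points. So its strict transform has square at least $-1$, and operation 2 applies.

We arrive at $Y$ with the reduced total transform of $A$. Steps 2 and 3 only blow up crossings. Finally, delete the bridges. ∎

## 5. The canonical class is ample

**Lemma 3.** *$K_X$ is ample and $K_X^2=m$.*

*Proof.* We check the Nakai–Moishezon criterion.

**The square.** Write $f^*K_X=K_Z+\sum(1-a_i)C_i$. By adjunction, the $a_i$ are the unique solution of
$$b_ia_i=a_{i-1}+a_{i+1},\qquad a_0=a_{r+1}=1.$$
The solutions are as follows.

| $m$ | $(a_1,\dots,a_r)$ |
|---|---|
| 1 | $\frac1{21}(13,5,2,1,1,1^*,3,8)$ |
| 2 | $\frac1{123}(89,55,21,8,3,1^*,2,5,13,34)$ |
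| 3 | $\frac1{377}(233,89,34,13,5,2,1^*,3,8,21,55,144)$ |
| 4 | $\frac1{1420}(1027,634,241,89,26,15,4,1^*,2,3,7,11,37,63,152,393)$ |

Summing the equations gives $\sum a_i(b_i-2)=2-a_1-a_r=1$. By Lemma 1,
$$K_X^2=K_Z\cdot f^*K_X=K_Z^2+\sum(b_i-2)-1=m.$$

**Bridges.** A bridge $E$ joining $C_i$ to $C_j$ has $f^*K_X\cdot E=1-a_i-a_j$. This is positive, because $a_i<\frac12$ for all $i\ge2$, and $a_1$ plus the starred entry is less than 1. For $m=1$ we also have
$$f^*K_X\cdot E_{147}=2-\tfrac{5+1+8}{21}>0.$$

**Other curves.** Give the lines rational weights $w_i$ with sum 3, so that $K_{\mathbb P^2}+\sum w_iL_i\sim_{\mathbb Q}0$. At each blow-up, give the new curve the sum of the weights of the curves through the centre, minus 1. Then the relation $K+\sum w_\Gamma\Gamma\sim_{\mathbb Q}0$ persists. Pushing it forward from $Z$ to $X$ gives
$$K_X\sim_{\mathbb Q}\sum_{\text{bridges }E}(-w_E)\,f(E).\tag{1}$$

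Let $\Gamma\subset X$ be an irreducible curve that is not the image of a bridge. The surface $X$ is $\mathbb Q$-factorial, and every $f(E)$ contains its singular point. Suppose that all $w_E\le0$ and at least one is negative. Then (1) gives $K_X\cdot\Gamma\ge0$. If equality holds, $\Gamma$ lifts to a curve in $Z$ that misses $C$ and every bridge of negative weight. We choose weights for which this is impossible.

*Case $m\ge2$.* Give every line weight $3/n$. The exceptional curves of Step 1 get weight $\frac27$ if $n=7$, and $\frac18$ or $\frac12$ if $n=8$. Thus all weights on $Y$ are less than 1, and the two weights at any crossing have sum less than 1. Blowing up a crossing creates a curve of negative weight and preserves both properties.

So every bridge has negative weight. If $K_X\cdot\Gamma=0$, the plane image of $\Gamma$ is a curve disjoint from $A$, which is absurd.

*Case $m=1$.* Give lines $1,4,7$ weight $\frac13$ and the other lines weight $\frac12$. Write $E_{ij}$ for the bridge over $L_i\cap L_j$. Then $E_{147},E_{25},E_{26},E_{35},E_{36}$ have weight 0, and all other bridges have negative weight.

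Suppose $K_X\cdot\Gamma=0$. The total transform of $L_4$ is its strict transform plus $E_{147}+E_{24}+E_{46}$. Intersecting it with $\Gamma$ shows that the degree of the plane image of $\Gamma$ equals its multiplicity at $(147)$. That image is therefore a line through $(147)$.

This line must meet each of $L_2$ and $L_3$ at a point of $L_5\cup L_6$. So it joins two vertices of the quadrilateral $L_2,L_3,L_5,L_6$. This is impossible, since $(147)$ is a general point.

Thus $K_X^2>0$ and $K_X$ is positive on every curve. ∎

## 6. The fundamental group

**Lemma 4.** *The group $G=\pi_1(Z\setminus C)$ is trivial.*

*Proof.* **$G$ is cyclic.** Let $L=L_2$ if $m\le3$, and $L=L_7$ if $m=4$. The components of $C$ contained in $\sigma^{-1}(L)$ form a connected subchain $C'$, namely
$$2\quad(m=1,2),\qquad (1268),2\quad(m=3),\qquad (267),7,(1578)\quad(m=4).$$
The remaining components of $\sigma^{-1}(L)$ are bridges. Each meets $C'$ once and the rest of $C$ once.

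Take a thin plumbing neighbourhood $U=U'\cup\bigcup U_E$ of $\sigma^{-1}(L)$. Here $U'$ is a neighbourhood of $C'$ contained in a plumbing neighbourhood $V$ of $C$. Each $U_E$ is a disc bundle over a bridge and meets $C$ in two fibres.

Thus $U_E\setminus C$ is a disc bundle over a twice-punctured sphere. It is attached to $U'\setminus C$ along the part lying over a punctured disc around one puncture. The inclusion of that part in $U_E\setminus C$ is a homotopy equivalence. By van Kampen's theorem, $\pi_1(U'\setminus C)\to\pi_1(U\setminus C)$ is onto.

Since $\sigma$ is proper, $U$ contains the preimage of a general line $\ell$ close to $L$. Consider the maps
$$\pi_1(\ell\setminus A)\to\pi_1(\mathbb P^2\setminus A)\to G.$$
The first is onto by (F3). The second is onto because $\mathbb P^2\setminus A$ is Zariski open in the smooth variety $Z\setminus C$. The composite factors through $\pi_1(U\setminus C)$.

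Hence $\pi_1(U'\setminus C)$ surjects onto $G$, and therefore so does $\pi_1(V\setminus C)$. By (F2), $G$ is cyclic and generated by $\mu$.

**$G$ is trivial.** A bridge joining $C_i$ to $C_j$, with two small discs removed, is an annulus bounded by their meridians. So $(x_i+x_j)\mu=0$ in $G$. We apply this to the bridge from $C_1$ to the starred line, and to one more bridge.

| $m$ | $x_1,x_2,\dots$ | bridge at $C_1$ | second bridge |
|---|---|---|---|
| 1 | $1,2,5,13,34,55^*$ | $56$ | over $L_1\cap L_3$: $2+13=15$ |
| 2 | $1,2,3,7,18,47^*,217$ | $48$ | over $L_2\cap L_4$: $18+217=235$ |
| 3 | $1,2,5,13,34,89,233^*,1076$ | $234$ | over $L_1\cap L_5$: $5+1076=1081$ |
| 4 | $1,2,3,7,18,65,112,383^*$ | $384$ | over $L_1\cap L_3$: $7+112=119$ |

In each row the two numbers are coprime. So $\mu=0$. ∎

## 7. Proofs of the theorems

### Proof of Theorem B

By Lemmas 1 and 2, (F1) gives a smoothing $S$ of $X$. It is simply connected by Lemma 4.

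A multiple of the relative canonical divisor is Cartier. Ampleness is open in proper families, and intersection numbers are constant in flat families. So by Lemma 3, a fibre $S$ near $X$ has $K_S$ ample and $K_S^2=m$.

Quotient singularities are rational, so $\chi(\mathcal O_S)=\chi(\mathcal O_X)=\chi(\mathcal O_Z)=1$. Since $S$ is simply connected, $q(S)=0$, and hence $p_g(S)=0$. ∎

### Proof of Theorem A

**(a)** For $3\le k\le8$, the blow-up of $\mathbb P^2$ at $k$ general points has a Kähler–Einstein metric of positive scalar curvature [T].

**(b)** Take $S$ from Theorem B with $m=9-k$. Then $b^+(S)=2p_g+1=1$, and Noether's formula gives $b^-(S)=k$. The signature $1-k$ is not divisible by 8, so the intersection form is odd. By the classification of indefinite unimodular forms and Freedman's theorem [F], $S$ is homeomorphic to $M_k$.

By Aubin and Yau [Au, Y], a compact complex manifold with ample canonical bundle has a Kähler–Einstein metric of negative scalar curvature. This applies to $S$.

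**(c)** We follow [RS]. Let $W$ be a closed, oriented, simply connected smooth 4-manifold with $b^+=1$ and $b^-\le9$. Its small-perturbation Seiberg–Witten invariant $SW_W$ is a finitely supported integer function on characteristic classes. Up to sign, it is invariant under orientation-preserving diffeomorphisms [Sz]. Put $\nu(W)=\max|SW_W|$. We use three published results.

* There are smooth manifolds $W_1,W_2,\dots$ homeomorphic to $M_3$ with $0<\nu(W_j)\to\infty$ ([ABP, §4]; see also [FPS]).
* If $b^-(W)\le8$ and $e$ is the exceptional class, then $SW_{W\#\overline{\mathbb{CP}^2}}(c+e)=\pm SW_W(c)$. This is the blow-up formula [FS].
* If $W$ has a nonzero Seiberg–Witten invariant and $(2\chi+3\tau)(W)>0$, then $W\#l\,\overline{\mathbb{CP}^2}$ has no Einstein metric for $l\ge\frac13(2\chi+3\tau)(W)$ [L, Theorem 3.3]. Here $\chi$ is the Euler characteristic and $\tau$ the signature.

The manifolds $W_j\#(k-3)\overline{\mathbb{CP}^2}$ are homeomorphic to $M_k$. Since $(2\chi+3\tau)(W_j)=6$ and $k-3\ge2$, none has an Einstein metric.

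By the blow-up formula, their invariants $\nu$ are unbounded. Their common signature is nonzero, so any diffeomorphism between two of them preserves orientation. They therefore realize infinitely many diffeomorphism types. ∎

## References

[ABP] A. Akhmedov, R. İ. Baykur, B. D. Park, *Constructing infinitely many smooth structures on small 4-manifolds*, J. Topol. 1 (2008).

[Ar] M. Artin, *Some numerical criteria for contractability of curves on algebraic surfaces*, Amer. J. Math. 84 (1962).

[Au] T. Aubin, *Équations du type Monge–Ampère sur les variétés kählériennes compactes*, Bull. Sci. Math. 102 (1978).

[CL] F. Catanese, C. LeBrun, *On the scalar curvature of Einstein manifolds*, Math. Res. Lett. 4 (1997).

[D] A. Dimca, *Singularities and Topology of Hypersurfaces*, Springer, 1992.

[F] M. Freedman, *The topology of four-dimensional manifolds*, J. Differential Geom. 17 (1982).

[FPS] R. Fintushel, B. D. Park, R. Stern, *Reverse engineering small 4-manifolds*, Algebr. Geom. Topol. 7 (2007).

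[FS] R. Fintushel, R. Stern, *Immersed spheres in 4-manifolds and the immersed Thom conjecture*, Turkish J. Math. 19 (1995).

[KSB] J. Kollár, N. Shepherd-Barron, *Threefolds and deformations of surface singularities*, Invent. Math. 91 (1988).

[L] C. LeBrun, *Ricci curvature, minimal volumes, and Seiberg–Witten theory*, Invent. Math. 145 (2001).

[LL] C. LeBrun, M. Li, *Einstein constants and smooth topology, revisited*, arXiv:2611.24817.

[LP] Y. Lee, J. Park, *A simply connected surface of general type with $p_g=0$ and $K^2=2$*, Invent. Math. 170 (2007).

[LW] E. Looijenga, J. Wahl, *Quadratic functions and smoothing surface singularities*, Topology 25 (1986).

[Mu] D. Mumford, *The topology of normal singularities of an algebraic surface and a criterion for simplicity*, Publ. Math. IHÉS 9 (1961).

[PPS1] H. Park, J. Park, D. Shin, *A simply connected surface of general type with $p_g=0$ and $K^2=3$*, Geom. Topol. 13 (2009).

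[PPS2] H. Park, J. Park, D. Shin, *A simply connected surface of general type with $p_g=0$ and $K^2=4$*, Geom. Topol. 13 (2009).

[RS] R. Răsdeaconu, I. Şuvaina, *Smooth structures and Einstein metrics on $\mathbb{CP}^2\#5,6,7\overline{\mathbb{CP}^2}$*, Math. Proc. Cambridge Philos. Soc. 147 (2009); arXiv:0806.1424.

[RU] J. Reyes, G. Urzúa, *Exotic surfaces*, arXiv:2211.13163.

[Sz] Z. Szabó, *Exotic 4-manifolds with $b_2^+=1$*, Math. Res. Lett. 3 (1996).

[T] G. Tian, *On Calabi's conjecture for complex surfaces with positive first Chern class*, Invent. Math. 101 (1990).

[U] G. Urzúa, *$\mathbb Q$-Gorenstein smoothings of surfaces and degenerations of curves*, arXiv:1311.4844.

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978).
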